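\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Hd}{H_{\mathrm{dim}}}

\begin{document}

\title[A Cantor Set for Keane's Singular Measure]{A Cantor Set for the Singular
Ergodic Measure of Keane's Interval Exchange Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I give a short proof of Chaika's theorem that an ergodic measure of a minimal
interval exchange transformation can have arbitrarily small, or zero, Hausdorff
dimension. In each of Keane's examples, a single Cantor set built from equally
spaced intervals carries at least a third of the singular ergodic measure. The
same set gives the dimension exactly.
\end{abstract}
\maketitle

\section{Introduction}

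The subject of this note is the Hausdorff dimension of an ergodic measure of a
minimal interval exchange transformation (IET). Lebesgue measure is always
invariant, so the dimension can differ from 1 only when unique ergodicity
fails. Keane [K] constructed a family of minimal 4-IETs with two ergodic
measures, Lebesgue measure $\lambda_3$ and a singular measure $\lambda_2$.
Chaika [C1] proved that the dimension of $\lambda_2$ can be arbitrarily small
and can be 0. He later showed that it can be any number in $[0,1]$ [C2].

The proof given here rests on one observation. At each step of Keane's
induction the second interval contains a row of equally spaced images of the
next second interval. Keeping only these images produces a Cantor set $C$, and a
bound on a matrix norm shows that $\lambda_2(C)\ge\frac13$ in every one of
Keane's examples. From this I obtain:

\vspace{2mm}

1) The main theorem of [C1] and its dimension 0 corollary, under weaker
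hypotheses (Theorem 2).

\vspace{1mm}

2) A formula for the dimension, and with it examples of every dimension in
$[0,1]$ (Theorem 3 and Corollary 1).

\vspace{1mm}

3) The sharp form of the lower bound in [C1] (Theorem 4). That bound is not
correct as stated for all values of its parameter (Remark 1).

\vspace{2mm}

In [C1] the upper bound comes from a limsup of Rokhlin towers. It needs two
estimates quoted from [K], a comparison of return times, and an argument that
the limsup set has full measure. The lower bound is a separate argument, using
the Borel--Cantelli lemma, the separation of the levels of a tower, and
Boshernitzan's recurrence theorem [B]. The approach of [C2] is to estimate all
four induced intervals for both measures and to check Frostman's condition case
by case. Here both bounds are read off from $C$, and only one estimate on
$\lambda_2$ is needed. Keane's theorem is quoted to define the IET and its two
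measures. Every estimate is proved below.

Several ingredients are not new. Lemma 2 is essentially an estimate of Keane.
The row of images is described in [C2]. That paper also uses ergodicity to pass
from positive to full measure, and it contains a version of the formula in
Theorem 3, written with return times. The dimension of Cantor sets with equally
spaced intervals was found by Feng, Wen and Wu [FWW]; the short standard argument
is included. In the language of Bratteli diagrams, $\lambda_2(C)>0$ says that
$\lambda_2$ is extended from an odometer, a notion studied in
[BKMS, Section 6.2]. What this note contributes is the reduction of the whole
problem to $C$.

\vspace{2mm}

Section 2 recalls Keane's examples, and Section 3 defines $C$. The results are
stated in Section 4. Section 5 contains three lemmas and Section 6 the proofs of
the theorems. Theorem 2 needs only the first two lemmas.

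\section{Review of Keane's Examples}

A \emph{(4213) IET} cuts an interval into consecutive pieces $I_1,I_2,I_3,I_4$
and rearranges them by translations in the order $I_4,I_2,I_1,I_3$. In
particular it moves $I_4$ to the start of the interval and shifts $I_2$ by
$|I_4|-|I_1|$. Invariant measures of a minimal IET have no atoms, so endpoints
of intervals will be ignored.

Throughout, $m_k$ and $n_k$ ($k\ge1$) are positive integers satisfying
\emph{Keane's conditions}
\[
3(n_k+1)\le m_k\le \tfrac12(n_{k+1}+1),\qquad n_1\ge10 .
\]
These imply $m_k\ge6^k$ and $\sum 1/n_k<\infty$. Write $|u|_1$ for the sum of
the entries of a nonnegative vector $u$, and $e_j$ for the $j$th basis vector.
Put
\[
A_k=\begin{pmatrix}
0&0&1&1\\ m_k-1&m_k&0&0\\ n_k&n_k&n_k-1&n_k\\ 1&1&1&1
\end{pmatrix},
\qquad B_k=A_1\cdots A_k,\qquad b_{k,j}=|B_ke_j|_1 .
\]

\begin{thm}[Keane {[K]}; see also {[C2, Sections 1 and 2]}]
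The limits $w_j=\lim_{k}B_ke_j/b_{k,j}$ exist for $j=2,3$. Let $T$ be the (4213)
IET of $[0,1)$ with length vector $w_3$.

(a) $T$ is minimal and has two ergodic probability measures, $\lambda_2$ and
Lebesgue measure $\lambda_3$. The measure $\lambda_j$ gives $I_1,\dots,I_4$ the
weights $w_j$.

(b) Put $I^{(0)}=[0,1)$, $I^{(0)}_j=I_j$ and $T_0=T$. Inductively, the first
return map $T_k$ of $T$ to $I^{(k)}=I_4^{(k-1)}$ is a (4213) IET, whose
intervals $I^{(k)}_1,\dots,I^{(k)}_4$ are numbered in the direction opposite to
that of step $k-1$. On $I_j^{(k)}$ it equals $T^{b_{k,j}}$. The images of the
$I_j^{(k)}$ under $T_{k-1}$ before their return to $I^{(k)}$ partition
$I^{(k-1)}$, and $(A_k)_{ij}$ of the images of $I_j^{(k)}$ lie in $I_i^{(k-1)}$.
\end{thm}

Let $\lambda_j^{(k)}$ be the column vector with entries $\lambda_j(I_i^{(k)})$,
$1\le i\le4$. By (b),
\begin{equation}\label{rec}
\lambda_j^{(k-1)}=A_k\lambda_j^{(k)} .
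\end{equation}
Each $A_k$ has determinant $\pm1$. So $\lambda_j^{(k)}=B_k^{-1}w_j$, that is,
\begin{equation}\label{lim}
\lambda_j^{(k)}=\lim_{K\to\infty}\frac{A_{k+1}\cdots A_K\,e_j}{b_{K,j}}
\qquad (j=2,3).
\end{equation}

\section{Definitions and Notation}

\begin{defn}
$\Hd(E)$ is the Hausdorff dimension of a set $E$. For a probability measure
$\mu$, $\Hd(\mu)$ is the infimum of $\Hd(E)$ over Borel sets with $\mu(E)=1$.
\end{defn}

\begin{defn}
$M_k=m_1\cdots m_k$ (with $M_0=1$), and
\[
L_k=|I^{(k)}|,\qquad \ell_k=|I_2^{(k)}|,\qquad p_k=|I_1^{(k)}|+|I_2^{(k)}| .
\]
\end{defn}

The first two rows of \eqref{rec} for Lebesgue measure read
\begin{equation}\label{rows}
|I_1^{(k-1)}|=L_k-p_k,\qquad \ell_{k-1}=(m_k-1)p_k+\ell_k .
\end{equation}
View $I^{(k-1)}$ in the direction of its numbering. The map $T_{k-1}$ moves
$I^{(k)}$, whose pieces appear in the order $4,3,2,1$, to the start of
$I^{(k-1)}$. Hence $T_{k-1}I_2^{(k)}$ begins at distance $L_k-p_k$ from the
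start, which is exactly where $I_2^{(k-1)}$ begins. On $I_2^{(k-1)}$ the map
$T_{k-1}$ is the shift by $|I_4^{(k-1)}|-|I_1^{(k-1)}|=p_k$. By \eqref{rows},
therefore,
\begin{equation}\label{row}
T_{k-1}I_2^{(k)},\ T_{k-1}^2I_2^{(k)},\ \dots,\ T_{k-1}^{m_k}I_2^{(k)}
\end{equation}
are disjoint subintervals of $I_2^{(k-1)}$, spaced with period $p_k$.

\begin{defn}
The only interval of level $0$ is $I_2$. Each interval of level $k-1$ is the
image of $I_2^{(k-1)}$ under a power of $T$ that acts on it as a translation.
The images of the intervals \eqref{row} under these translations are the
intervals of \emph{level $k$}. Their union is $C_k$, and $C=\bigcap_k C_k$.
\end{defn}

The sets $C_k$ decrease. Each $C_k$ consists of $M_k$ disjoint intervals, all of
length $\ell_k$ and, by invariance, all of $\lambda_2$ measure
$\lambda_2(I_2^{(k)})$.

\section{Results}

\begin{thm}
For every choice of $m_k,n_k$ satisfying Keane's conditions,
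\[
\Hd(\lambda_2)\le\liminf_{k\to\infty}\frac{\log b_{k,2}}{\log n_{k+1}} .
\]
In particular, if $r>0$ and $n_{k+1}\ge(b_{k,2})^r$ for infinitely many $k$,
then $\Hd(\lambda_2)\le\frac1r$. If $n_{k+1}\ge(b_{k,2})^k$ for infinitely many
$k$, then $\Hd(\lambda_2)=0$.
\end{thm}

This contains Theorem 2 of [C1], which assumes
$n_{k+1}\ge(b_{k,2})^r2^{rk}m_k$ for all large $k$, and Corollary 1 of [C1],
where $n_{k+1}=(b_{k,2})^k$.

\begin{thm}
For every choice of $m_k,n_k$ satisfying Keane's conditions,
\[
\Hd(\lambda_2)=\liminf_{k\to\infty}
\frac{\log(m_1\cdots m_k)}{\log(n_1\cdots n_{k+2}/m_{k+1})} .
\]
\end{thm}

\begin{thm}
Let $r>1$. If $b_{k+1,2}\le(b_{k,2})^r$ for all large $k$, then
\[
\Hd(\lambda_2)\ge\frac1{r^2-r+1}.
\]
For every large $Q$, the sequences $n_k=\lceil Q^{r^k}\rceil$, $m_k=9^kn_k$
satisfy Keane's conditions and this hypothesis, and they give equality.
\end{thm}

\begin{cor}
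Every $\alpha\in[0,1]$ is the Hausdorff dimension of an ergodic measure of a
minimal, non-uniquely ergodic 4-IET.
\end{cor}

Corollary 1 is Theorem 1(a) of [C2]. It includes the assertion in the abstract
of [C1] that the dimension can be placed between $\frac1{2r+4}$ and $\frac1r$.

\begin{rem}
Theorem 3 of [C1] (I follow the arXiv version) states the lower bound
$\frac1{2r}$, under the hypothesis of Theorem 4 together with $m_k\ge k^2n_k$.
For $r\le\frac{3+\sqrt5}2$ this follows from Theorem 4, because then
$r^2-r+1\le2r$. For larger $r$ it is false, as the examples in Theorem 4 show.
The proof in [C1] bounds $b_{k+2,2}$ by $(b_{k,2})^{2r}$, whereas the hypothesis
gives only $(b_{k,2})^{r^2}$.

The same slip affects Theorem 4 of [C1], which places the dimension in
$[\frac18,\frac12]$ for $n_k=9^{4^{k-1}}$ and $m_k=9^kn_k$. These are the
sequences above with $r=4$ and $Q=\sqrt3$, and the dimension is $\frac1{13}$.
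The formula in [C2] gives the same value. (Here $n_1=9$. This is harmless:
Theorem 1 does not need the bound on $n_1$ [C2, Section 2], and neither do the
estimates below.)
\end{rem}

\section{Preliminary Lemmas}

\begin{lem}
$M_k\le b_{k,2}\le3M_k$ for all $k$, and $\lambda_2(C)\ge\frac13$.
\end{lem}

\begin{proof}
For $u\ge0$ put $\|u\|=\max(u_1+u_2,\,u_3+u_4)$. The first two entries of $A_ku$
sum to at most $(m_k+1)\|u\|$. The last two sum to at most
$2(n_k+1)\|u\|\le m_k\|u\|$. Thus $\|A_ku\|\le(m_k+1)\|u\|$, and since
$m_k\ge6^k$,
\[
b_{K,2}\le2\|B_Ke_2\|\le2M_K\prod_{k\ge1}\Big(1+\frac1{m_k}\Big)
\le2e^{1/5}M_K\le3M_K .
\]
On the other hand, the $(2,2)$ entry of $A_{k+1}\cdots A_K$ is at least the
product of the $(2,2)$ entries of its factors, which is $M_K/M_k$. For $k=0$
this gives $b_{K,2}\ge M_K$. For general $k$, \eqref{lim} now gives
$\lambda_2(I_2^{(k)})\ge1/(3M_k)$. So $\lambda_2(C_k)\ge\frac13$ for every $k$,
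and the $C_k$ decrease to $C$.
\end{proof}

\begin{lem}
For $k\ge1$ we have $\ell_{k-1}\le m_kp_k\le L_k\le1/(n_1\cdots n_k)$.
\end{lem}

\begin{proof}
The first inequality follows from \eqref{rows}. Every column of $A_k$ sums to at
least $n_k+1$. Hence $L_{k-1}\ge(n_k+1)L_k$, which gives the third.

For the second, call a vector $u\ge0$ \emph{$k$-good} if
$m_k(u_1+u_2)\le|u|_1$. If $u$ is $k$-good and $k\ge2$, then each of the first
two entries of $A_ku$ is at most $|u|_1$, and
\[
2m_{k-1}|u|_1\le(n_k+1)|u|_1\le|A_ku|_1 .
\]
So $A_ku$ is $(k-1)$-good. Since $e_3$ is $K$-good for every $K$, \eqref{lim}
shows that $\lambda_3^{(k)}$ is $k$-good. This says that $m_kp_k\le L_k$.
\end{proof}

The last lemma is needed only to express the dimension through $m_k$ and $n_k$.
The sign $\asymp$ means that the ratio of the two sides stays between two
positive constants.

\begin{lem}
$\ell_k\asymp m_{k+1}/(n_1\cdots n_{k+2})$.
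\end{lem}

\begin{proof}
By \eqref{rec} and Lemma 2, the interval $I_3^{(k-1)}$ has length at most
$n_kL_k$, and each of the other three intervals $I_i^{(k-1)}$ has length at most
$L_k$. Thus $n_kL_k\le L_{k-1}\le(n_k+3)L_k$. Since $\sum1/n_k<\infty$, we get
$L_k\asymp1/(n_1\cdots n_k)$. Also $p_{k-1}=L_k-p_k+\ell_{k-1}$ by \eqref{rows},
and this lies between $L_k/2$ and $2L_k$ by Lemma 2. Using \eqref{rows} once
more, $\ell_k\asymp m_{k+1}p_{k+1}\asymp m_{k+1}L_{k+2}$.
\end{proof}

\section{Proofs of the Theorems}

Put
\[
\delta=\liminf_{k\to\infty}\frac{\log M_k}{\log(1/\ell_k)} .
\]
Since $M_k\ell_k\le1$, we have $\delta\le1$.

\begin{proof}[Proof of Theorem 2]
By Lemma 1 and ergodicity, $\bigcup_{j\in\mathbb Z}T^jC$ has full $\lambda_2$
measure. It is a countable union of translates of subsets of $C$, so
$\Hd(\lambda_2)\le\Hd(C)$. The set $C$ is covered by $M_k$ intervals of length
$\ell_k$, and $\liminf M_k\ell_k^s=0$ for every $s>\delta$. Hence
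\begin{equation}\label{upper}
\Hd(\lambda_2)\le\Hd(C)\le\delta .
\end{equation}
Finally, $M_k\le b_{k,2}$ by Lemma 1 and $\ell_k\le1/n_{k+1}$ by Lemma 2.
\end{proof}

\begin{proof}[Proof of Theorem 3]
By Lemma 3 the right side of the formula equals $\delta$. In view of
\eqref{upper}, it remains to show that $\Hd(\lambda_2)\ge s$ whenever
$0<s<\delta$. For such $s$ we have $1/M_k\le\ell_k^s$ for all large $k$.

Let $U$ be a sufficiently short interval, and choose $k$ with
$\ell_k\le|U|<\ell_{k-1}$. Then $U$ meets at most two intervals of level $k-1$.
Inside each of them it meets at most $|U|/p_k+2\le m_k|U|/\ell_{k-1}+2$
intervals of level $k$. Each of these has $\lambda_2$ measure at most $1/M_k$.
Since $s<1$,
\[
\lambda_2(U\cap C)\le\frac{2|U|}{\ell_{k-1}M_{k-1}}+\frac4{M_k}
\le2|U|\,\ell_{k-1}^{\,s-1}+4\ell_k^s\le6|U|^s .
\]
If sufficiently short intervals $U_i$ cover a Borel set $E$ with
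$\lambda_2(E)=1$, then
\[
\tfrac13\le\lambda_2(E\cap C)\le6\sum_i|U_i|^s .
\]
Therefore $\Hd(E)\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem 4]
Let $x_k=\log M_k$. By Lemma 1 the hypothesis gives $x_{k+1}\le rx_k+O(1)$.
Since $n_i\le m_i$, the denominator in Theorem 3 is at most
\[
x_k+(x_{k+2}-x_{k+1})\le x_k+(r-1)x_{k+1}+O(1)\le(r^2-r+1)x_k+O(1).
\]
This proves the lower bound.

The stated sequences satisfy Keane's conditions once $Q\ge10$ and
$Q^{(r-1)r^k}\ge4\cdot9^k$ for all $k\ge1$, which is the case for large $Q$.
With $c=r\log Q/(r-1)$ they satisfy
\begin{align*}
x_k&=cr^k+k^2\log3+O(k),\\
\log(n_1\cdots n_{k+2}/m_{k+1})&=c(r^2-r+1)r^k+O(k).
\end{align*}
Theorem 3 gives $\Hd(\lambda_2)=1/(r^2-r+1)$. Moreover
$rx_k-x_{k+1}\to\infty$, so for large $k$ we have
$b_{k+1,2}\le3M_{k+1}\le M_k^r\le(b_{k,2})^r$.
\end{proof}

\begin{proof}[Proof of Corollary 1]
As $r$ runs over $(1,\infty)$, the examples in Theorem 4 give every
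$\alpha\in(0,1)$. For $\alpha=0$, take $n_1=10$ and define in turn
$m_k=3(n_k+1)$ and $n_{k+1}=(b_{k,2})^{k+1}$. Keane's conditions hold because
$b_{k,2}\ge m_k$, and Theorem 2 applies. For $\alpha=1$, take $n_k=10^k$ and
$m_k=4\cdot10^k$. The numerator and denominator in Theorem 3 are then both
asymptotic to $\frac12k^2\log10$.
\end{proof}

\section{References}

\noindent [BKMS] Bezuglyi, S., Kwiatkowski, J., Medynets, K., Solomyak, B.:
Finite rank Bratteli diagrams: structure of invariant measures. Trans. Amer.
Math. Soc. 365 (2013) 2637--2679. arXiv:1003.2816.

\noindent [B] Boshernitzan, M.: Quantitative recurrence results. Invent. Math.
113 (1993) 617--631.

\noindent [C1] Chaika, J.: Hausdorff dimension for ergodic measures of interval
exchange transformations. arXiv:0807.2231 (2008).

\noindent [C2] Chaika, J.: On the Hausdorff dimensions of a singular ergodic
measure for some minimal interval exchange transformations. arXiv:1105.3633
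(2011).

\noindent [FWW] Feng, D., Wen, Z., Wu, J.: Some dimensional results for
homogeneous Moran sets. Sci. China Ser. A 40 (1997) 475--482.

\noindent [K] Keane, M.: Non-ergodic interval exchange transformations. Israel
J. Math. 26 (1977) 188--196.

\end{document}
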